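\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\FR}{FillRad}
\DeclareMathOperator{\sys}{sys}

\title{\textsc{The filling radius of cycles in $L_p$ and in $\ell_\infty^N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of growth in $n$ of the best constant in Gromov's filling radius inequality for mod $2$ cycles in $L_p$, for every $1\le p<\infty$: an $n$-cycle of Hausdorff measure $V$ has filling radius at most $8p\sqrt n\,V^{1/n}$, and the factor $\sqrt n$ is optimal. In $\ell_\infty^N$ we obtain the bound $22\sqrt n\,(\log N)\,V^{1/n}$. This answers the filling radius form of a problem of Avvakumov and Nabutovsky up to the logarithm. The proof replaces a cycle by the midpoints of a random family of its chords, an operation that squares the volume.
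\end{abstract}

\tableofcontents

\bigskip
\begin{quote}
``What a curious feeling!'' said Alice; ``I must be shutting up like a telescope.''

\smallskip
--- \textit{Alice's Adventures in Wonderland}, Lewis Carroll
\end{quote}

\section{Introduction}

That a cycle of small volume bounds in a small neighborhood of itself has been known since Federer and Fleming \cite{FF}. In Euclidean space, Bombieri and Simon \cite{BS} found the sharp form of this statement when they solved Gehring's link problem: round spheres are extremal. Gromov \cite{Gromov} proved that such an inequality holds in every Banach space, with a constant depending only on the dimension of the cycle, and deduced his systolic inequality from it. How the constant depends on the dimension is much less well understood outside Euclidean space, where the monotonicity formula for minimal surfaces is not available. Here, we find this dependence in all the spaces $L_p$ with $p<\infty$, and up to a logarithm in $\ell_\infty^N$.

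\paragraph{Filling radius and volume.} Homology and cohomology always have coefficients in $\Z_2$. A \dfn{polyhedron} in a normed space $E$ is a finite union of compact convex polytopes. Let $X\subset E$ be a polyhedron of dimension at most $n$, where $n\ge1$, and let $U_r(X)$ be its open $r$-neighborhood in $E$. The \dfn{filling radius} of $X$ is
\[
\FR_n(X\subset E)\coloneqq\inf\bigl\{r>0\,;\ H_n(X)\to H_n\bigl(U_r(X)\bigr)\text{ is the zero map}\bigr\}.
\]
We write $\Haus_n$ for the Hausdorff measure given by the norm of $E$, normalized to agree with Lebesgue measure on Euclidean $\R^n$. We are interested in the best constant $c$ in
\begin{equation}\label{e.main}
\FR_n(X\subset E)\le c\cdot\Haus_n(X)^{1/n}.
\end{equation}
In Euclidean space, it has order $\sqrt n$. In general Banach spaces, the proofs of Gromov \cite{Gromov} and Wenger \cite{Wenger} give constants that grow at least exponentially in $n$. The works \cite{LLNR,Papasoglu,Nabutovsky} on Urysohn width and Hausdorff content led to $c=O(n^{3/2})$; see \cite[Theorem 1.11]{AN}.

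Avvakumov and Nabutovsky \cite[Problem 1]{AN} ask whether the Euclidean order $\sqrt n$ persists in $\ell_\infty^N$. They phrase the question for the width $W_{n-1}(X)$, the infimal displacement of a continuous map from $X$ to an $(n-1)$-dimensional polyhedron; this is an upper bound for the filling radius. Besides $O(n^{3/2})$, they obtain the constant $O(\sqrt N)$.

\paragraph{The inequality in $L_p$ and in $\ell_\infty^N$.} Our first result is that every $L_p=L_p[0,1]$ with $p<\infty$ behaves like Euclidean space.

\begin{thm}[\textsc{Filling radius in $L_p$}]\label{t.Lp}
Let $1\le p<\infty$ and $n\ge1$. Every polyhedron $X\subset L_p$ of dimension at most $n$ satisfies
\[
\FR_n(X\subset L_p)\le 8p\sqrt n\;\Haus_n(X)^{1/n}.
\]
Conversely, some $n$-dimensional polyhedron satisfies $\FR_n(X\subset L_p)\ge\frac1{17}\sqrt n\,\Haus_n(X)^{1/n}$.
\end{thm}

The same upper bound holds in $\ell_p^N$ for every $N$. In the language of the link problem, it says that an $n$-cycle in $\ell_p^N$ having odd linking number with a cycle at distance $1$ from it has measure at least $(8p\sqrt n)^{-n}$. Up to a factor $(Cp)^n$, this is the measure of the round unit sphere.

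\begin{thm}[\textsc{Filling radius in $\ell_\infty^N$}]\label{t.linf}
Let $N\ge3$ and let $E$ be $\ell_\infty^N$ or one of its subspaces. Every polyhedron $X\subset E$ of dimension at most $n$ satisfies
\[
\FR_n(X\subset E)\le 22\sqrt n\,(\log N)\;\Haus_n(X)^{1/n}.
\]
\end{thm}

Thus the excess over the conjectured order drops from $\sqrt{N/n}$ to $\log N$. When $N$ is polynomial in $n$, the best constant in \eqref{e.main} lies between $\sqrt n$ and $\sqrt n\log n$, up to constant factors. Theorem~\ref{t.linf} falls short of a full solution of \cite[Problem 1]{AN} in two respects: it has the factor $\log N$, and it bounds the mod $2$ filling radius rather than the width.

Theorem~\ref{t.Lp} also has an intrinsic consequence. A closed connected manifold $M$ is \dfn{$\Z_2$-essential} if its fundamental class has nonzero image in $H_n(\pi_1M)$. Aspherical manifolds and real projective spaces are examples. Write $\sys(M)$ for the length of a shortest noncontractible loop.

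\begin{cor}[\textsc{A systolic inequality}]\label{c.sys}
Let $M$ be a closed, $\Z_2$-essential, reversible Finsler manifold of dimension $n$. If $M$ embeds in $L_p$ with bi-Lipschitz distortion $D$ for some $1\le p<\infty$, then
\[
\sys(M)\le 48\,pD\sqrt n\;\Haus_n(M)^{1/n}.
\]
\end{cor}

\paragraph{Squaring the volume.} The proofs cited above for Banach spaces go by induction on $n$. We keep $n$ fixed and construct from $X$ a new $n$-dimensional polyhedron that carries the same cohomology and is much smaller. Size is best measured by a multiple $\mu_n$ of the Holmes--Thompson volume, defined in Section~\ref{s.volumes}, which satisfies $\mu_n\le n^{n/2}\Haus_n$.

\begin{thm}[\textsc{Squaring}]\label{t.square}
Let $E$ be a subspace of $\ell_p^N$ with $1\le p<\infty$, and let $X\subset E$ be a polyhedron of dimension at most $n$. Let $\tau>0$ and $\theta>1$, and let $K$ be the closed $\theta\tau$-neighborhood of $X$ in $E$. There is a polyhedron $X'\subset K$ of dimension at most $n$ such that
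\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_n(X')\le(2p/\tau)^n\,\mu_n(X)^2$; and
\item for every open $U\supset K$, every class in $H^n(U)$ that is nonzero on $X$ is nonzero on $X'$.
\end{enumerate}
\end{thm}

The set $X'$ consists of the midpoints of those chords $[x,y]$ of $X$ that have a prescribed length and satisfy $n-1$ equations that are odd in $x-y$. Property (ii) holds for any such equations, by an argument of Borsuk--Ulam type. For (i), we choose the equations at random, using a Voronoi diagram with exponentially distributed weights. The space $X\times X$ of chords has volume $\mu_n(X)^2$, and each of the $n$ conditions multiplies volume by at most $2p/\tau$, whatever the dimension.

The paper is organized as follows. Section~\ref{s.volumes} collects the properties of $\mu_n$, including a coarea inequality without dimensional loss. In Section~\ref{s.bisect}, we construct the random equations, and in Section~\ref{s.midpoints}, we prove the topological statement about midpoints. The three theorems are proved in Section~\ref{s.proofs}, and Corollary~\ref{c.sys} in Section~\ref{s.finsler}. Section~\ref{s.open} lists some questions.

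\section{Volumes in normed spaces}\label{s.volumes}

\subsection{Background on the Holmes--Thompson volume}

Let $T$ be a normed space of dimension $k$ with unit ball $B$. Fix an auxiliary Euclidean structure on $T$, and let $B^\circ$ be the polar body, that is, the unit ball of the dual norm. We write $|\cdot|$ for the Euclidean volume of a set in its own dimension, and also for the Euclidean length of a vector. Let $\omega_k$ be the volume of the Euclidean unit ball. Define the measure
\[
\mu_k\coloneqq\frac{k!\,|B^\circ|}{2^k}\cdot\mathrm{Leb}
\]
on $T$. It does not depend on the Euclidean structure. It is a constant multiple of the Holmes--Thompson volume \cite{APT}, normalized so that it equals Lebesgue measure on $\ell_\infty^k$. In a larger normed space, this defines $\mu_k$ on every affine $k$-plane, hence on every polyhedron of dimension at most $k$. Products of normed spaces are given the norm $\|(x,y)\|\coloneqq\max\{\|x\|,\|y\|\}$.

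\begin{lem}[\textsc{Basic properties}]\label{l.basic}
Let $X$ be a polyhedron of dimension at most $n$ in a normed space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is a $\Lambda$-Lipschitz affine map to a normed space, then $\mu_n(AX)\le\Lambda^n\mu_n(X)$.
\item $\mu_{2n}(X\times X)=\mu_n(X)^2$.
\item $\mu_n(X)\le n^{n/2}\,\Haus_n(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to compare densities on each $n$-simplex, or pair of $n$-simplices, of a triangulation of $X$.

(i) By scaling, take $\Lambda=1$. We may ignore simplices on which $A$ is not injective. On the others, the pulled-back norm is smaller than the original norm, so its dual ball is smaller.

(ii) The dual ball of a product of two $n$-dimensional spaces is the convex hull of $B_1^\circ\times\{0\}$ and $\{0\}\times B_2^\circ$. Its volume is $\frac{n!\,n!}{(2n)!}|B_1^\circ|\,|B_2^\circ|$.

(iii) By Busemann's theorem \cite{APT}, $\Haus_n=(\omega_n/|B|)\cdot\mathrm{Leb}$. The Blaschke--Santal\'o inequality $|B|\,|B^\circ|\le\omega_n^2$ \cite{Schneider} therefore gives $\mu_n\le n!\,2^{-n}\omega_n\Haus_n$. The unit ball of $\ell_1^n$ contains the Euclidean ball of radius $n^{-1/2}$, whence $\omega_nn^{-n/2}\le2^n/n!$.
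\end{proof}

\subsection{A coarea inequality}

The next lemma is a local form of the monotonicity of mixed volumes. It is closely related to the Crofton formulas for the Holmes--Thompson volume \cite{SW}.

\begin{lem}[\textsc{Coarea}]\label{l.coarea}
Let $Q$ be an open $k$-simplex in a normed space, $k\ge1$, with tangent space $T$. For $j$ in a finite set, let $O_j\subseteq Q$ be open, let $c_j\colon O_j\to[0,\infty)$ be continuous, and let $h_j\colon O_j\to\R$ be a smooth submersion whose level sets lie in hyperplanes of $Q$. Suppose that
\begin{equation}\label{e.zonoid}
\sum_{j\,;\,z\in O_j}c_j(z)\,\bigl|\ud_zh_j(w)\bigr|\le\Lambda\|w\|\qquad\text{for all }z\in Q\text{ and }w\in T.
\end{equation}
Then
\[
\sum_j\int_\R\int_{\{h_j=s\}}c_j\,\ud\mu_{k-1}\,\ud s\le\Lambda\,\mu_k(Q).
\]
\end{lem}

\begin{proof}
Fix a Euclidean structure on $T$, and let $B$ be the unit ball of $T$. Put $\xi_j\coloneqq\nabla h_j(z)$, and let $P_j$ be the orthogonal projection onto $\xi_j^\perp$. The dual ball of the subspace $\xi_j^\perp$ is $P_jB^\circ$. By the Euclidean coarea formula, the quantity to be bounded equals
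\begin{equation}\label{e.coarea}
\frac{(k-1)!}{2^{k-1}}\int_Q\ \sum_{j\,;\,z\in O_j}c_j\,|\xi_j|\,|P_jB^\circ|\;\ud z.
\end{equation}
Fix $z$. The left-hand side of \eqref{e.zonoid} is the support function of the Minkowski sum $Z\coloneqq\sum_j[-c_j\xi_j,c_j\xi_j]$, so $Z\subseteq\Lambda B^\circ$. Adding the segment $\varepsilon[-c_j\xi_j,c_j\xi_j]$ to a convex body that contains $B^\circ$ increases its volume by at least $2\varepsilon c_j|\xi_j|\,|P_jB^\circ|$. Adding the segments one at a time gives
\[
|B^\circ|+2\varepsilon\sum_jc_j\,|\xi_j|\,|P_jB^\circ|\le|B^\circ+\varepsilon Z|\le(1+\varepsilon\Lambda)^k|B^\circ|.
\]
Letting $\varepsilon\downarrow0$, we see that the integrand in \eqref{e.coarea} is at most $k\Lambda|B^\circ|/2$, which is the result.
\end{proof}

\section{Random bisections of $\ell_p^N$}\label{s.bisect}

Fix $1\le p<\infty$, and let $R_1,\dots,R_N$ be independent $\mathrm{Exp}(1)$ random variables. Assign a nonzero vector $v\in\R^N$ to the signed coordinate $\pm i$ that maximizes $\pm v_i/R_i^{1/p}$. This defines a multiplicatively weighted Voronoi diagram with $2N$ conical cells, which come in antipodal pairs. The boundary between the positive cells and the negative cells is the zero set of
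\begin{equation}\label{e.F}
F(v)\coloneqq\max_i\frac{v_i}{R_i^{1/p}}+\min_i\frac{v_i}{R_i^{1/p}}.
\end{equation}
The function $F$ is continuous, piecewise linear and odd.

Partitions by competing exponential variables are standard in the theory of algorithms \cite{BNS}, and the scaling by $R_i^{-1/p}$ is the max-stable embedding of $\ell_p$ in $\ell_\infty$ used in \cite{Andoni}. Intersections of randomly placed hypersurfaces are also the main tool of \cite{AN}, where they are applied to $X$ itself. What we need is that the zero set of $F$ cuts volume at a rate that depends neither on $N$ nor on the dimension of the set being cut.

\begin{prop}[\textsc{Volume of a random cut}]\label{p.cut}
Let $k\ge1$ and $\tau>0$. Let $Y\subset\ell_p^N\times\ell_p^N$ be a polyhedron of dimension at most $k$ such that $\|x-y\|_p\ge\tau$ for all $(x,y)\in Y$. Then the polyhedron
\[
Y'\coloneqq\{(x,y)\in Y\,;\ F(x-y)=0\}
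\]
has dimension at most $k-1$ a.s., and
\[
\EE\bigl[\mu_{k-1}(Y')\bigr]\le\frac{2p}{\tau}\,\mu_k(Y).
\]
\end{prop}

\begin{proof}
Write $v\coloneqq x-y$, regarded as a $2$-Lipschitz linear function of $(x,y)$. Put $\lambda_i\coloneqq|v_i|^p/\|v\|_p^p$, so that $\sum_i\lambda_i=1$. Triangulate $Y$, and let $Q$ be one of the relatively open simplices. For $a\ne b$, define
\[
O_{ab}\coloneqq Q\cap\{v_a>0>v_b\}\qquad\text{and}\qquad h_{ab}\coloneqq\log\frac{\lambda_a}{\lambda_b}=p\log\frac{v_a}{-v_b}\quad\text{on }O_{ab}.
\]
Since $v\ne0$ on $Y$, the set $Y'\cap Q$ is the union of the sets
\[
Z_{ab}\coloneqq O_{ab}\cap\bigl\{h_{ab}=\log(R_a/R_b)\bigr\}\cap\bigl\{R_c\ge R_b\lambda_c/\lambda_b\text{ for all }c\ne a,b\bigr\}.
\]
If the differential of $h_{ab}$ vanishes at some point, then the affine functions $v_a$ and $v_b$ are proportional on $Q$. In that case $h_{ab}$ is constant and $Z_{ab}$ is a.s.\ empty, and we discard the pair $(a,b)$. Otherwise, $h_{ab}$ is a submersion whose level sets lie in hyperplanes of $Q$. This proves the claim about dimension. It also shows that only the simplices of dimension $k$ contribute to $\mu_{k-1}(Y')$. Let $Q$ be one of them.

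The pair $\bigl(R_b,\log(R_a/R_b)\bigr)$ has density $t\ue^s\exp\{-t(1+\ue^s)\}$ at $(t,s)$. Given this pair, a point of $\{h_{ab}=s\}$ belongs to $Z_{ab}$ with probability $\exp\bigl\{-t\sum_{c\ne a,b}\lambda_c/\lambda_b\bigr\}$. At such a point, $\ue^s=\lambda_a/\lambda_b$. Hence Fubini's theorem gives
\begin{align*}
\EE\bigl[\mu_{k-1}(Z_{ab})\bigr]
&=\int_\R\int_{\{h_{ab}=s\}}\int_0^\infty\frac{\lambda_a}{\lambda_b}\,t\,\ue^{-t/\lambda_b}\,\ud t\,\ud\mu_{k-1}\,\ud s\\
&=\int_\R\int_{\{h_{ab}=s\}}\lambda_a\lambda_b\,\ud\mu_{k-1}\,\ud s.
\end{align*}

It remains to check \eqref{e.zonoid} for the weights $\lambda_a\lambda_b$. Let $w$ be tangent to $Q$ and put $u\coloneqq\ud v(w)$, so that $\|u\|_p\le2\|w\|$. At a given point of $Q$,
\begin{align*}
\sum_{a,b\,;\,v_a>0>v_b}\lambda_a\lambda_b\,|\ud h_{ab}(w)|
&\le p\sum_{a,b\,;\,v_a>0>v_b}\lambda_a\lambda_b\Bigl(\frac{|u_a|}{|v_a|}+\frac{|u_b|}{|v_b|}\Bigr)\\
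&\le p\sum_{i\,;\,v_i\ne0}\frac{|v_i|^{p-1}|u_i|}{\|v\|_p^p}
\le p\,\frac{\|u\|_p}{\|v\|_p}\le\frac{2p}\tau\,\|w\|.
\end{align*}
The second inequality uses $\sum_i\lambda_i=1$, and the third is H\"older's. Apply Lemma~\ref{l.coarea} and sum over $Q$.
\end{proof}

\section{Midpoints of chords}\label{s.midpoints}

This section is purely topological. The idea of comparing the long chords of a manifold with its infinitesimal ones is classical. It underlies Hopf's generalization of the Borsuk--Ulam theorem \cite{Hopf} and its extensions in \cite{AKV}. We need a version that keeps track of a cohomology class along the midpoints.

\begin{prop}[\textsc{Midpoints carry cohomology}]\label{p.mid}
Let $X$ be a polyhedron in a finite-dimensional vector space $E$. Let $\rho$ be a norm on $E$, let $t>0$, and let $\Phi\colon E\to\R^{n-1}$ be continuous and odd. Put
\[
X'\coloneqq\Bigl\{\frac{x+y}2\,;\ x,y\in X,\ \rho(x-y)=t,\ \Phi(x-y)=0\Bigr\}.
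\]
Let $U\subseteq E$ be an open set that contains $(x+y)/2$ whenever $x,y\in X$ and $\rho(x-y)\le t$. If $\alpha\in H^n(U)$ is nonzero on $X$, then $\alpha$ is nonzero on every open set $U'$ with $X'\subseteq U'\subseteq U$.
\end{prop}

\begin{proof}
Some class in $H_n(X)$ pairs nontrivially with $\alpha$. By Thom's theorem \cite{Thom}, every mod $2$ homology class of a polyhedron is the image of the fundamental class of a closed smooth manifold. So there are a closed smooth $n$-manifold $M$ and a continuous map $f\colon M\to X$ with $\langle f^*\alpha,[M]\rangle=1$. The volume of $f$ will play no role.

Let $C$ be the $2n$-manifold of unordered pairs $\{a,b\}$ of distinct points of $M$. Let $\gamma\in H^1(C)$ be the class of its double cover by ordered pairs. Define
\[
r\{a,b\}\coloneqq\rho\bigl(f(a)-f(b)\bigr)\qquad\text{and}\qquad m\{a,b\}\coloneqq\frac{f(a)+f(b)}2.
\]
Both maps extend continuously to the symmetric square of $M$, which is compact. On the open set $m^{-1}(U)\supseteq\{r\le t\}$, consider the class
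\[
\beta\coloneqq m^*\alpha\smile\gamma^{n-1}
\]
of degree $2n-1$. Suppose, for a contradiction, that $\alpha$ vanishes on $U'$.

\paragraph{Chords of length $t$.} Let $A\coloneqq m^{-1}(U')$, and let $B$ be the set of pairs in $m^{-1}(U)$ with $\Phi\bigl(f(a)-f(b)\bigr)\ne0$. These sets are open, and they cover $\{r=t\}$ by the definition of $X'$. The class $m^*\alpha$ vanishes on $A$. Because $\Phi$ is odd, it induces a map $B\to\R P^{n-2}$ that pulls the generator of $H^1$ back to $\gamma$ (for $n=2$, it trivializes the double cover). So $\gamma^{n-1}$ vanishes on $B$; this is also true for $n=1$, when $B$ is empty. By the relative cup product, $\beta$ vanishes on $A\cup B$. By compactness, there is $\eta\in(0,t)$ with
\[
\{r\le t+\eta\}\subseteq m^{-1}(U)\qquad\text{and}\qquad\{|r-t|\le\eta\}\subseteq A\cup B.
\]

\paragraph{Short chords.} Choose a Riemannian metric on $M$. For small $\varepsilon>0$, the pairs at distance at least $2\varepsilon$ form a compact manifold $C_0\subset C$. Its boundary consists of the pairs $\{\exp_a(\varepsilon e),\exp_a(-\varepsilon e)\}$ with $e$ a unit tangent vector at $a$. It is thus the projectivized tangent bundle $\pi\colon\partial C_0\to M$. Take $\varepsilon$ so small that $r<t-\eta$ on $\partial C_0$ and that the linear homotopy from $m|_{\partial C_0}$ to $f\circ\pi$ stays in $U$. The class $\gamma^{n-1}$ evaluates to $1$ on each fiber $\R P^{n-1}$ of $\pi$. Integration along the fibers gives
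\begin{equation}\label{e.short}
\langle\beta,[\partial C_0]\rangle=\langle\pi^*f^*\alpha\smile\gamma^{n-1},[\partial C_0]\rangle=\langle f^*\alpha,[M]\rangle=1.
\end{equation}

\medskip
We now compare the two. Let $\tilde r$ be a smooth function on $C_0$ with $|\tilde r-r|<\eta/2$, and let $t'$ be a regular value of $\tilde r$ with $|t'-t|<\eta/2$. Then $\{\tilde r\le t'\}$ is a compact manifold contained in $m^{-1}(U)$. Its boundary is the disjoint union of $\partial C_0$ and the possibly empty hypersurface $\Sigma\coloneqq\{\tilde r=t'\}$. Since $\Sigma\subseteq A\cup B$, we get $\langle\beta,[\partial C_0]\rangle=\langle\beta,[\Sigma]\rangle=0$, which contradicts \eqref{e.short}.
\end{proof}

\section{The filling radius inequalities}\label{s.proofs}

\subsection{Squaring the volume}

\begin{proof}[Proof of Theorem~\ref{t.square}]
Choose a norm $\rho$ on $E$ whose unit ball is a polytope and such that $\rho\le\|\cdot\|_p\le\theta\rho$. The function $(x,y)\mapsto\rho(x-y)$ is $2$-Lipschitz, and it is affine on the simplices of some triangulation of $X\times X$. For all but finitely many $t$, its level set
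\[
S_t\coloneqq\{(x,y)\in X\times X\,;\ \rho(x-y)=t\}
\]
meets each simplex in positive codimension. Apply Lemma~\ref{l.coarea}, with a single function and weight $1$, to each $2n$-simplex on which this function is not constant. With Lemma~\ref{l.basic}(ii), we get
\[
\int_\tau^{2\tau}\mu_{2n-1}(S_t)\,\ud t\le2\,\mu_n(X)^2.
\]
Hence for some $t\in[\tau,2\tau]$, the polyhedron $Y_0\coloneqq S_t$ has dimension at most $2n-1$ and satisfies $\mu_{2n-1}(Y_0)\le(2/\tau)\,\mu_n(X)^2$.

On $Y_0$, we have $\|x-y\|_p\ge\tau$. Apply Proposition~\ref{p.cut} successively $n-1$ times, choosing each time an outcome for which the dimension drops and the volume is at most its expectation. We obtain functions $F_1,\dots,F_{n-1}$ of the form \eqref{e.F} such that
\[
Y_{n-1}\coloneqq\{(x,y)\in Y_0\,;\ F_1(x-y)=\dots=F_{n-1}(x-y)=0\}
\]
is a polyhedron of dimension at most $n$ with
\[
\mu_n(Y_{n-1})\le\Bigl(\frac{2p}\tau\Bigr)^{n-1}\,\frac2\tau\,\mu_n(X)^2\le\Bigl(\frac{2p}\tau\Bigr)^n\mu_n(X)^2.
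\]
Let $X'$ be the image of $Y_{n-1}$ under $(x,y)\mapsto(x+y)/2$. This map is linear and $1$-Lipschitz, so (i) follows from Lemma~\ref{l.basic}(i).

If $x,y\in X$ and $\rho(x-y)\le t$, then $(x+y)/2$ is within distance $\theta t/2\le\theta\tau$ of $x$, so it lies in $K$. In particular, $X'\subset K$, and Proposition~\ref{p.mid} applies with $\Phi\coloneqq(F_1,\dots,F_{n-1})$ to every open $U\supset K$. Being a polyhedron, $X'$ is a deformation retract of some open neighborhood $U'\subseteq U$. This gives (ii).
\end{proof}

\subsection{Iteration}

We prove a slightly stronger form of the upper bound in Theorem~\ref{t.Lp}.

\begin{thm}[\textsc{The inequality for the Holmes--Thompson volume}]\label{t.HT}
Let $E$ be a subspace of $\ell_p^N$ with $1\le p<\infty$. Every polyhedron $X\subset E$ of dimension at most $n$ satisfies
\[
\FR_n(X\subset E)\le8p\,\mu_n(X)^{1/n}.
\]
\end{thm}

\begin{proof}
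Put $\sigma\coloneqq\mu_n(X)^{1/n}$. If $\sigma=0$, then $H_n(X)=0$, so assume that $\sigma>0$. Let $r>8p\sigma$ and $U\coloneqq U_r(X)$, and choose $\theta>1$ with $8p\theta\sigma<r$. Suppose that $H_n(X)\to H_n(U)$ is not zero. Since the coefficients form a field, some $\alpha\in H^n(U)$ is nonzero on $X$.

Let $X_0\coloneqq X$, and obtain $X_{j+1}$ from $X_j$ by Theorem~\ref{t.square} with $\tau_j\coloneqq4p\,2^{-j}\sigma$. If $\mu_n(X_j)^{1/n}\le2^{-j}\sigma$, then
\[
\mu_n(X_{j+1})^{1/n}\le\frac{2p}{\tau_j}\,(2^{-j}\sigma)^2=2^{-j-1}\sigma.
\]
Thus $\mu_n(X_j)\to0$. Because $\sum_j\theta\tau_j=8p\theta\sigma$, the closed $\theta\tau_j$-neighborhood of $X_j$ lies in the closed $8p\theta\sigma$-neighborhood $K_\infty$ of $X$, which is a compact subset of $U$. By Theorem~\ref{t.square}(ii), $\alpha$ is nonzero on every $X_j$.

The argument of Federer and Fleming now gives a contradiction; its constants no longer matter. Identify $E$ with $\R^d$, where $d\ge n$. Choose $\delta>0$ such that every coordinate cube of side $\delta$ that meets $K_\infty$ lies in $U$. All norms on $E$ are equivalent, so by Lemma~\ref{l.basic}(i), the Euclidean $n$-volume of $X_j$ tends to $0$. Fix $j$ for which it is less than $\delta^n/\binom dn$.

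Consider a uniformly translated cubical grid of mesh $\delta$. The $(d-n)$-skeleton of the dual grid is a union of $\binom dn$ families of parallel planes. Each family meets $X_j$ with probability at most $\delta^{-n}$ times the volume of a coordinate projection of $X_j$. Hence for some translate, this skeleton misses $X_j$. Its complement deformation retracts onto the $(n-1)$-skeleton of the grid, with each point staying in a closed cube that contains it. So the inclusion $X_j\to U$ is homotopic to a map that factors through a complex of dimension $n-1$. Therefore $\alpha$ vanishes on $X_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.linf}]
Take $p\coloneqq\log N\ge1$, so that $\|v\|_\infty\le\|v\|_p\le\ue\,\|v\|_\infty$. Neighborhoods for the $\ell_p$ norm are contained in those of the same radius for the $\ell_\infty$ norm. By Lemma~\ref{l.basic}(i), passing from the $\ell_\infty$ norm to the $\ell_p$ norm multiplies $\mu_n(X)^{1/n}$ by at most $\ue$. Theorem~\ref{t.HT} and Lemma~\ref{l.basic}(iii) now give the result, since $8\ue<22$.
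\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Lp}]
The span of $X$ is a finite-dimensional subspace of $L_p$. Approximating a basis by simple functions shows that for every $\varepsilon>0$, it is $(1+\varepsilon)$-isomorphic to a subspace of some $\ell_p^N$. Theorem~\ref{t.HT} and Lemma~\ref{l.basic}(i) therefore yield
\begin{equation}\label{e.LpHT}
\FR_n(X\subset L_p)\le8p\,\mu_n(X)^{1/n}.
\end{equation}
The upper bound follows from Lemma~\ref{l.basic}(iii).

For the converse, let $E\subset L_p$ be spanned by the indicators of $n+1$ disjoint intervals. It is the range of a projection of norm $1$. Let $B$ be its unit ball, let $P$ be a convex polytope with $(1-\varepsilon)B\subseteq P\subseteq B$, and put $X\coloneqq\partial P$. The projection maps $U_{1-\varepsilon}(X)$ into $E\setminus\{0\}$, where $X$ does not bound. Thus $\FR_n(X\subset L_p)\ge1-\varepsilon$.

Fix a Euclidean structure on $E$. Let $G$ be a facet of $P$ with unit normal $\nu$, whose hyperplane is at Euclidean distance $h_G$ from the origin. Among the sections of $B$ orthogonal to $\nu$, the central one is the largest, by Brunn's theorem. Hence $|B|\le2h_G\,|B\cap\nu^\perp|/(1-\varepsilon)$. Since $\sum_Gh_G|G|=(n+1)|P|$, we obtain
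\[
\Haus_n(X)=\sum_G\frac{\omega_n|G|}{|B\cap\nu^\perp|}\le\frac{2(n+1)\,\omega_n}{1-\varepsilon}.
\]
Finally, $\bigl(2(n+1)\omega_n\bigr)^{1/n}\le4\sqrt{2\pi\ue/n}<17/\sqrt n$, so a small $\varepsilon$ gives the claim.
\end{proof}

The same example shows that the factor $\sqrt n$ is needed in $\ell_\infty^N$ for every $N>n$.

\section{Finsler manifolds}\label{s.finsler}

On a reversible Finsler $n$-manifold, integrating the densities on the tangent spaces defines $\mu_n$, and we still have $\mu_n\le n^{n/2}\Haus_n$. Our inequality passes from polyhedra to Lipschitz images of such manifolds by approximation.

\begin{prop}[\textsc{Lipschitz cycles}]\label{p.lip}
Let $M$ be a closed reversible Finsler $n$-manifold, and let $f\colon M\to L_p$ be $1$-Lipschitz, where $1\le p<\infty$. Then $f_*[M]$ vanishes in $H_n\bigl(U_r(f(M))\bigr)$ for every $r>8p\,\mu_n(M)^{1/n}$.
\end{prop}

\begin{proof}
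Let $\varepsilon>0$. Since $f(M)$ is compact, conditional expectation with respect to a fine dyadic partition moves it by less than $\varepsilon$. This gives a $1$-Lipschitz map to a finite-dimensional subspace. Mollifying in charts and using a partition of unity, we approximate that map within $\varepsilon$ by a smooth map whose differential has norm at most $1+\varepsilon$.

Take fine subdivisions of a smooth triangulation of $M$ whose simplices are uniformly nondegenerate. The simplexwise affine interpolants of the smooth map converge to it together with their derivatives \cite{Whitehead}. We thus find a map $g\colon M\to L_p$ within $3\varepsilon$ of $f$ whose image $X$ is a polyhedron of dimension at most $n$ with $\mu_n(X)\le(1+2\varepsilon)^n\mu_n(M)$. Apply \eqref{e.LpHT} to $X$, join $f$ to $g$ by the linear homotopy, and take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.sys}]
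Let $f\colon M\to L_p$ satisfy $d_M(x,y)/D\le\|f(x)-f(y)\|_p\le d_M(x,y)$. The map $f(x)\mapsto d_M(x,\cdot)$ from $f(M)$ to $\ell_\infty(M)$ is $D$-Lipschitz. It extends, one coordinate at a time, to a $D$-Lipschitz map on all of $L_p$. By Proposition~\ref{p.lip}, the filling radius of the Kuratowski embedding of $M$ is at most
\[
8pD\,\mu_n(M)^{1/n}\le8pD\sqrt n\;\Haus_n(M)^{1/n}.
\]
For a $\Z_2$-essential manifold with a length metric, the systole is at most $6$ times this filling radius \cite[Section 1.2]{Gromov}.
\end{proof}

\section{Future directions}\label{s.open}

We end with three questions that our method leaves open.

\begin{question}[\textsc{Dependence on $p$}]
Can the factor $p$ in Theorem~\ref{t.Lp} be replaced by an absolute constant? This would remove the logarithm from Theorem~\ref{t.linf}. The only place where $p$ enters is Proposition~\ref{p.cut}.
\end{question}

\begin{question}[\textsc{Width and integer coefficients}]
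Do Theorems~\ref{t.Lp} and~\ref{t.linf} hold for the width $W_{n-1}$, or at least for the filling radius with integer coefficients? Proposition~\ref{p.mid} uses the involution that exchanges the ends of a chord, and so sees only the prime $2$.
\end{question}

\begin{question}[\textsc{Other norms}]
Does \eqref{e.main} hold with $c=O(\sqrt n\log N)$ in every normed space of dimension $N$? Theorem~\ref{t.linf} gives this when the unit ball has polynomially many facets.
\end{question}

\end{document}
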